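\documentclass[preprint,pre]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Stabilizing Hopf orbits and equilibria of dissipative systems using time-delayed feedback control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pyragas feedback with a constant gain matrix is known to stabilize the periodic orbits born in a subcritical Hopf bifurcation of a stable equilibrium, provided that their frequency depends on amplitude and the gain is tuned to this dependence. We prove that in three or more dimensions one gain, computed from the Jacobian $A$ alone, works for every subcritical nonlinearity, and that in two dimensions no such gain exists. The equilibrium need not be stable. For generic $A$, the bifurcating orbits can be stabilized with the delay equal to each multiple of their period if and only if $\tr A<0$ and $\det(-A)>0$, however many unstable Floquet multipliers they have and however large these are. The same two inequalities decide whether a generic equilibrium can be stabilized with arbitrarily long delays. Their necessity rests on a bound $\tau\tr A\le C_n$ for the delay $\tau$, valid for all gain matrices in dimension $n$. For the Lorenz equations we give the gain in closed form, up to one sufficiently large parameter.
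\end{abstract}

\maketitle

\section{Introduction}

Time-delayed feedback, introduced by Pyragas~\cite{Pyr92}, can hold a system on an unstable periodic orbit whose shape is unknown. A term $K(x(t-\tau)-x(t))$ is added to the equations. It vanishes on equilibria and on orbits whose period divides $\tau$, so it alters the stability of these solutions without moving them. The difficulty is to decide whether a suitable constant matrix $K$ exists, and to find one.

Orbits with an odd number of real Floquet multipliers above one were long thought to be out of reach~\cite{Nak97}. Fiedler \emph{et al.}~\cite{Fie07} stabilized such an orbit in the normal form of a subcritical Hopf bifurcation. Postlethwaite and Silber~\cite{PS07} showed numerically that the same gain, applied in the center eigenspace, works for the Lorenz equations. Brown, Postlethwaite and Silber~\cite{BPS11} then proved that it works near a generic subcritical Hopf bifurcation in $n$ dimensions. Theirs is the closest result to ours, and it has two restrictions. The remaining $n-2$ eigenvalues must be stable. Also, the shear $\gamma$, which measures the dependence of frequency on amplitude, must be nonzero, and the gain is chosen according to its value.

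Away from bifurcations, Hooton and Amann~\cite{HA12} found a necessary condition on $K$, which Pyragas and Novi\v{c}enko~\cite{PN13} used to design gains from the phase response of the orbit. Sieber~\cite{Sie16} proved generic stabilizability, but with extended feedback and a gain that varies along the orbit. For an equilibrium with Jacobian $A$, the odd-number condition $\det(-A)>0$ is necessary~\cite{dWS21}, and it suffices if the delay may be taken short~\cite{Kok01}. At long delays the standard scheme generally fails for an unstable focus~\cite{HS05,Yan06}.

In this paper we keep the original scheme, with one delay and a constant gain, and remove both restrictions of~\cite{BPS11}. We add a rank-one matrix to the gain of~\cite{PS07}, which couples the center eigenspace to the other directions. The resulting gain depends only on $A$, and it reverses the sign of the critical Floquet exponent whatever the value of $\gamma$ (Theorem~\ref{th:hopf}). The other directions may be arbitrarily unstable. Generically, all we need is the odd-number condition and that the flow contracts volume at the equilibrium, $\tr A<0$. Under the same conditions a single input stabilizes the equilibrium for all delays outside a discrete set (Theorem~\ref{th:eq}). If the nonlinearity is known, a single input also suffices for the orbits (Theorem~\ref{th:single}).

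We then show that the hypotheses are needed. If $\tr A>0$, every gain fails once the delay is long enough (Theorem~\ref{th:trace}). In the plane, no gain serves for all $\gamma$ (Theorem~\ref{th:plane}).

Section~\ref{sec:hopf} reduces the stability of the Hopf orbits to a linear problem. Section~\ref{sec:diss} constructs the gains, and section~\ref{sec:lor} applies them to the Lorenz equations. Section~\ref{sec:fail} contains the negative results and the resulting classification. We close with a discussion in section~\ref{sec:disc}.

\section{The Hopf bifurcation with delay}
\label{sec:hopf}

We study
\begin{equation}\label{eq:dde}
\dot x(t)=f(x(t),\lambda)+K\,(x(t-\tau)-x(t)),\qquad x\in\R^n,
\end{equation}
with $f$ smooth, $f(0,\lambda)=0$ and $K$ real. Let $A=D_xf(0,0)$ and $\chi(s)=\det(sI-A)$. At $\lambda=0$ the characteristic function of the equilibrium is
\begin{equation}
\Delta(s)=\det(sI-A+w(s)K),\qquad w(s)=1-\e^{-s\tau}.
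\end{equation}
We write $\HH$ for the closed right half-plane and $L=(2\pi i/\tau)\Z$ for the set of zeros of $w$. A polynomial is \emph{Hurwitz} if it has no zero in $\HH$.

By a Hopf bifurcation we mean that a simple pair of eigenvalues crosses the imaginary axis transversally at $\pm i\omega$ when $\lambda=0$, and that $A$ has no other eigenvalue on that axis. Then $\chi=(s^2+\omega^2)h(s)$, and the normal form on the center manifold is~\cite{GH83}
\begin{equation}\label{eq:nf}
\dot\zeta=\Lambda(\lambda)\zeta+c(\lambda)|\zeta|^2\zeta+O(|\zeta|^4),\qquad \Lambda(0)=i\omega .
\end{equation}
Put $c=c(0)$. We call the bifurcation subcritical if $\re c>0$, and the shear is then $\gamma=\im c/\re c$. There is a branch of orbits $x_\epsilon$, with $\lambda=O(\epsilon^2)$ and periods $T_\epsilon\to2\pi/\omega$, on which $\zeta=\epsilon\,\e^{2\pi it/T_\epsilon}+O(\epsilon^2)$.

We fix an integer $m\ge1$ and apply the delay $mT_\epsilon$ to $x_\epsilon$. In $\Delta$ and $L$ we use its limit $\tau=2\pi m/\omega$, so that $\pm i\omega\in L$. An orbit is \emph{linearly stable} if the multiplier $1$ is simple and all others lie inside the unit circle. This implies orbital asymptotic stability~\cite{HL93}. We say that $K$ \emph{stabilizes the branch} if $x_\epsilon$ is linearly stable for all small $\epsilon>0$.

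Let $v$ and $u^*$ be right and left eigenvectors of $A$ for $i\omega$, with $u^*v=1$. The effect of the feedback on the critical multiplier is carried by the number
\begin{equation}\label{eq:q}
q=\frac{\Delta'(i\omega)}{\chi'(i\omega)}=1+\tau\,u^*Kv .
\end{equation}
We call $K$ \emph{admissible} if $\Delta$ has simple zeros at $\pm i\omega$ and no others in $\HH$.

\begin{lemma}\label{lem:floq}
Fix $K$, and take multipliers over one delay interval.
\begin{enumerate}
\item[(i)] If $\Delta$ has a zero with positive real part, then $x_\epsilon$ is unstable for small $\epsilon$.
\item[(ii)] If $q\neq0$, exactly two multipliers tend to $1$ as $\epsilon\to0$. They are $1$ and the real number $1+2\tau\epsilon^2\re(c/q)+o(\epsilon^2)$.
\item[(iii)] If $K$ is admissible and $\re(c/q)<0$, then $K$ stabilizes the branch.
\end{enumerate}
\end{lemma}

For the gain of~\cite{Fie07}, the inequality in (iii) is the threshold found there and in~\cite{BPS11}. It is also the small-amplitude form of the condition in~\cite{HA12}. We give a proof because we need it for arbitrary $K$.

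\begin{proof}
Let $M_\epsilon(z)$ be the solution matrix, over time $mT_\epsilon$, of
\[
\dot y=\big(D_xf(x_\epsilon(t),\lambda)+(z-1)K\big)y .
\]
The nonzero multipliers are the reciprocals of the zeros of the entire function $D_\epsilon(z)=\det(I-zM_\epsilon(z))$, with equal multiplicities~\cite{KVL22,dW22}. As $\epsilon\to0$, $D_\epsilon$ converges locally uniformly to $D_0(z)=\det(I-z\e^{\tau(A+(z-1)K)})$. The zeros of $D_0$ are the numbers $\e^{-s\tau}$ with $\Delta(s)=0$. Hurwitz's theorem gives (i), and shows that (iii) follows from (ii).

For (ii), linearize~\eqref{eq:nf} about the orbit in the frame rotating with frequency $2\pi/T_\epsilon$. This gives $\dot y=2c\epsilon^2\re y+O(\epsilon^3)y$. Hence, in a basis that converges as $\epsilon\to0$, $M_\epsilon(1)$ is block diagonal, with center block $I+\tau\epsilon^2Z+o(\epsilon^2)$, where $Zy=2c\re y$ on $\C\cong\R^2$. The other block has its eigenvalues bounded away from $1$.

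Let $A_c$ and $K_c$ be the center blocks of $A$ and $K$. The center block of $\partial_z(zM_0)$ at $z=1$ is $Q=I+\int_0^\tau\e^{-tA_c}K_c\e^{tA_c}dt$. The antilinear part of $K_c$ averages to zero, so $Q$ is multiplication by $q$. The off-diagonal blocks of $zM_\epsilon(z)$ are $O(z-1)$. Taking a Schur complement, we find that $D_0$ has a zero of order exactly two at $z=1$, and that
\[
\epsilon^{-4}D_\epsilon(1+\epsilon^2\xi)\to C_0\det(\tau Z+\xi Q)=C_0|q|^2\,\xi\,\big(\xi+2\tau\re(c/q)\big)
\]
locally uniformly, with $C_0\ne0$. Since $D_\epsilon$ is real and $D_\epsilon(1)=0$, (ii) follows.
\end{proof}

An admissible gain with real $q$ therefore divides the critical Floquet exponent by $q$, to leading order, regardless of the shear. Our aim is to make $q$ negative.

\section{Dissipative systems with time-delayed feedback}
\label{sec:diss}

We say that $A$ is \emph{cyclic} if $(A,b)$ is controllable for some vector $b$, that is, if $b,Ab,\dots,A^{n-1}b$ span $\R^n$. This holds whenever the eigenvalues are distinct. For such $b$, the map $\eta\mapsto\eta^T\adj(sI-A)b$ takes $\R^n$ onto the real polynomials of degree less than $n$.

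\subsection{Stabilizing an equilibrium}

The idea is to use a large gain. Because $\re w\ge0$ on $\HH$, this helps everywhere except near $L$, where the feedback vanishes. A phase condition is then needed only on the discrete set $L$. Positivity arguments of this kind are familiar in repetitive control~\cite{Hara88}.

\begin{lemma}\label{lem:pos}
Let $g$ be continuous on $\HH$, with $\re g>0$ on $L$. Suppose that $\re g\ge a_1-C|w|$ for large $|s|$ in $\HH$, where $a_1>0$. Then $\re(g+kw)>0$ on $\HH$ for all large $k$.
\end{lemma}

\begin{proof}
On $\HH$ we have $|1-w|\le1$, so $\re w\ge|w|^2/2$. Outside a fixed half-disc, $\re(g+kw)\ge a_1-C|w|+k|w|^2/2$, which is positive if $k>C^2/(2a_1)$. Within the half-disc, the set where $\re g\le0$ is compact and misses $L$, so $\re w$ has a positive lower bound on it.
\end{proof}

For a real monic polynomial $h=s^l+as^{l-1}+\cdots$, let
\[
h^\flat(s)=\tfrac12\big[h(s)-(-1)^lh(-s)\big]=as^{l-1}+\cdots .
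\]
We call $h$ \emph{nonresonant} if it is Hurwitz or if $h^\flat$ has no zero in $L\setminus\{0\}$. When $a\ne0$, this excludes at most a discrete set of delays.

\begin{lemma}\label{lem:poly}
Let $h$ be nonresonant, with $l\ge1$, $a>0$ and $h(0)>0$. There is a real monic Hurwitz polynomial $d$ of degree $l-1$ such that
\begin{equation}\label{eq:hd}
\re\frac hd>0\ \text{ on }L,\qquad \frac hd=s+a_0+O(1/s),\quad a_0>0 .
\end{equation}
If $l\ge2$, $\omega>0$ and $h(i\omega)\ne0$, we can also make $h(i\omega)/d(i\omega)$ avoid any given ray from the origin.
\end{lemma}

\begin{proof}
If $h$ is Hurwitz, take $d=h'/l$. Then $d/h$ is the mean of $1/(s-s_j)$ over the zeros of $h$, so its real part is positive on $\HH$. Also $a_0=a/l$.

Otherwise write $h^\flat=as^rR(s^2)$, with $r\in\{0,1\}$ and $R$ monic of degree $j$. Let $-\nu_1^2,\dots,-\nu_t^2$ be the negative zeros of $R$, with multiplicity, and set
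\[
d_0(s)=s^r\,(s^2+\pi^2/\tau^2)^{j-t}\prod_{i=1}^t(s^2+\nu_i^2).
\]
The remaining factor of $R$ has sign $(-1)^{j-t}$ on the negative axis, so $h^\flat/d_0>0$ on $L\setminus\{0\}$. The function $(h-h^\flat)/d_0$ is real and odd, so it is purely imaginary there. Hence $\re(h/d_0)>0$ on $L\setminus\{0\}$.

All zeros of $d_0$ are imaginary, so $d(s)=d_0(s+\delta)$ is Hurwitz for $\delta>0$. We have $h/d=s+a-(l-1)\delta+O(1/s)$, uniformly for small $\delta$. This gives $\re(h/d)>0$ at all large points of $L$. At the finitely many other nonzero points it follows by continuity, for small $\delta$. At $s=0$ it holds because $h(0)$ and $d(0)$ are positive.

By the same reasoning, \eqref{eq:hd} survives a further small shift $d(s)\mapsto d(s+\delta)$. If $l\ge2$, the argument of $d(i\omega+\delta)$ is analytic in $\delta\ge0$. It is not constant, since it behaves like $(l-1)\omega/\delta$ for large $\delta$. This proves the last claim.
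\end{proof}

\begin{theorem}\label{th:eq}
Let $(A,b)$ be controllable, with $\tr A<0$ and $\det(-A)>0$. For every delay at which $\chi$ is nonresonant, there is a gain $K=b\eta^T$ for which $\Delta$ has no zero in $\HH$. The equilibrium is then exponentially stable.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:poly} to $\chi$, and choose $\eta$ with $\eta^T\adj(sI-A)b=kd(s)$. Then $\Delta=\chi+kwd=d\,(\chi/d+kw)$, and Lemma~\ref{lem:pos} applies to $g=\chi/d$.
\end{proof}

\subsection{Choosing the gain matrix at a Hopf bifurcation}

We return to the setting of section~\ref{sec:hopf}, where $\chi=(s^2+\omega^2)h$.

\begin{theorem}\label{th:hopf}
Fix $m\ge1$ and suppose that either
\begin{enumerate}
\item[(a)] $n\ge3$ and $h$ is Hurwitz, or
\item[(b)] $A$ is cyclic, $\tr A<0$, $\det(-A)>0$ and $h$ is nonresonant.
\end{enumerate}
Then every real $q\ne0$ is attained by an admissible gain, which depends only on $A$, $m$ and $q$. If $q<0$, this gain stabilizes the branch for every $f$ with Jacobian $A$ and $\re c>0$. If $q>0$, it does so for every such $f$ with $\re c<0$.
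\end{theorem}

\begin{proof}
Case (a) reduces to case (b). Let $V$ be the sum of the center eigenspace and the real invariant line or plane of one stable eigenvector. The restriction of $A$ to $V$ satisfies (b). A gain on $V$, extended by zero on a complement, gives the same $\Delta$ up to a Hurwitz factor, and the same $q$.

In case (b), let $(A,b)$ be controllable, and choose coordinates in which
\[
A=\diag(A_c,A_h),\qquad A_c=\begin{pmatrix}0&-\omega\\ \omega&0\end{pmatrix},\qquad b=\begin{pmatrix}b_c\\ b_h\end{pmatrix},\qquad b_c=\begin{pmatrix}1\\0\end{pmatrix}.
\]
The pair $(A_h,b_h)$ is controllable, and $h$ satisfies the hypotheses of Lemma~\ref{lem:poly}. Take $d$ from that lemma, put $p=h(i\omega)/d(i\omega)$, and choose $\eta_h$ with $\eta_h^T\adj(sI-A_h)b_h=d(s)$. Our gain is
\begin{equation}\label{eq:gain}
K=\begin{pmatrix}K_\beta&0\\0&0\end{pmatrix}+b\begin{pmatrix}\eta_c\\ k\eta_h\end{pmatrix}^{T},\qquad
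K_\beta=\frac1\tau\begin{pmatrix}\re\beta&-\im\beta\\ \im\beta&\re\beta\end{pmatrix},
\end{equation}
with $\eta_c=(\eta_1,\eta_2)^T$ and a complex number $\beta$ satisfying $|\beta|<1$. The first term has the form used in~\cite{Fie07,PS07,BPS11}.

The first term alone gives the planar characteristic function
\[
\chi_\beta=\det(sI-A_c+wK_\beta)=(s^2+\omega^2)(1+\beta\phi_+)(1+\bar\beta\phi_-),
\]
where
\[
\phi_\pm(s)=\frac{w(s)}{\tau(s\mp i\omega)}=\int_0^1\e^{-\tau(s\mp i\omega)t}\,dt .
\]
Since $|\phi_\pm|\le1$ on $\HH$, the last two factors of $\chi_\beta$ are bounded away from zero there. Also $\chi_\beta'(i\omega)=2i\omega(1+\beta)$.

Let $\ell(s)=\eta_c^T\adj(sI-A_c+wK_\beta)b_c$. The formula for the determinant of a rank-one perturbation gives
\begin{equation}\label{eq:fact}
\Delta=h\chi_\beta+w\,(h\ell+kd\chi_\beta)=d\,\chi_\beta\,(g+kw),\qquad g=\frac hd\Big(1+\frac{w\ell}{\chi_\beta}\Big).
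\end{equation}
The function $g$ is holomorphic on $\HH$ and does not depend on $k$. For large $|s|$ we have $w\ell/\chi_\beta=O(|w|/|s|)$, so $\re g\ge a_0/2-C|w|$. On $L\setminus\{\pm i\omega\}$ we have $g=h/d$, which has positive real part. Finally, $\ell(i\omega)=\omega(i\eta_1+\eta_2)$, and~\eqref{eq:q} and~\eqref{eq:fact} give
\begin{equation}\label{eq:qeta}
q=1+\beta+\frac\tau2(\eta_1-i\eta_2),\qquad g(i\omega)=\overline{g(-i\omega)}=\frac{pq}{1+\beta}.
\end{equation}
We can thus prescribe any complex $q$ by the choice of $\eta_c$. By Lemma~\ref{lem:pos}, $K$ is admissible for all large $k$ provided that
\begin{equation}\label{eq:cond}
\re\frac{pq}{1+\beta}>0 .
\end{equation}

Now let $q$ be real and nonzero. We know that $\re p>0$, and we may assume that $p$ is not real. For $n=3$ this is because $p=a+i\omega$, and for $n\ge4$ it follows from Lemma~\ref{lem:poly}. Hence $pq=|pq|\e^{i\vartheta}$ with $|\vartheta|<\pi$. Take
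\begin{equation}\label{eq:beta}
\beta=\tfrac12(\e^{i\vartheta}-1).
\end{equation}
Then $|\beta|=|\sin(\vartheta/2)|<1$, and the left side of~\eqref{eq:cond} equals $|pq|$. The claims about the branch follow from Lemma~\ref{lem:floq}.
\end{proof}

Case (b) places no bound on the instability. For example, let $A$ have eigenvalues $\pm i$, $M(1\pm i)$ and $-3M$, with $M$ a positive integer. Then $h^\flat=M(s^2+6M^2)$, so (b) holds for every $m$. Without control, the orbits have two multipliers per period of modulus close to $\e^{2\pi M}$.

\subsection{A single input}

If $c$ is known, the first term of~\eqref{eq:gain} can be dropped. The next result also covers degenerate bifurcations with $\re c=0$.

\begin{theorem}\label{th:single}
Assume (b), and let $c\ne0$. For every $b$ such that $(A,b)$ is controllable, some gain $K=b\eta^T$ stabilizes the branch.
\end{theorem}

\begin{proof}
Set $\beta=0$. By~\eqref{eq:cond} and Lemma~\ref{lem:floq}, we need $q$ with $\re(pq)>0$ and $\re(\bar cq)<0$. Such a $q$ exists unless $p$ is a positive multiple of $\bar c$. For $n\ge4$, Lemma~\ref{lem:poly} lets us avoid this.

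There remains the case in which $n=3$ and $\bar c$ is a positive multiple of $a+i\omega$. Here we set $k=0$ as well. The partial fraction expansion of $1/w$ gives
\[
\frac{\Delta}{\chi w}=g_0(s)+\frac{q}{\tau(s-i\omega)}+\frac{\bar q}{\tau(s+i\omega)},\qquad
g_0(s)=\frac12+\frac1\tau\sum_{s'\in L\setminus\{\pm i\omega\}}\frac1{s-s'},
\]
with the sum taken symmetrically. We have $\re g_0\ge1/2$ on $\HH\setminus L$, and $g_0(i\omega)=1/2+i/(2\omega\tau)$. For small $q\neq0$, the right side can vanish in $\HH$ only near $\pm i\omega$. Its one zero near $i\omega$ is $i\omega-q/(\tau g_0(i\omega))+O(|q|^2)$. So $K$ is admissible for small $q$ on any ray where $\re(\overline{g_0(i\omega)}\,q)>0$. The imaginary parts of $\overline{g_0(i\omega)}$ and $\bar c$ have opposite signs, so one of these rays has $\re(\bar cq)<0$.
\end{proof}

\section{The Lorenz equations with time-delayed feedback}
\label{sec:lor}

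Consider the Lorenz equations
\[
\dot x=\sigma(y-x),\qquad \dot y=\rho x-y-xz,\qquad \dot z=-\alpha z+xy,
\]
with $\alpha>0$, $\sigma>\alpha+1$ and $\rho>1$. After the shift and diagonal rescaling used in~\cite{PS07}, the Jacobian at a nontrivial equilibrium is
\[
J=\begin{pmatrix}-\sigma&\sigma&0\\1&-1&1-\rho\\ \alpha&\alpha&-\alpha\end{pmatrix},\qquad
\chi=s^3+as^2+\alpha(\sigma+\rho)s+2\alpha\sigma(\rho-1),
\]
where $a=\sigma+\alpha+1$. Thus $\tr J<0$ and $\det(-J)>0$. At $\rho_h=\sigma(\sigma+\alpha+3)/(\sigma-\alpha-1)$ there is a Hopf bifurcation, with $\omega^2=2\alpha\sigma(\sigma+1)/(\sigma-\alpha-1)$, $h=s+a$ and $d=1$.

Let $E$ be a real matrix with $E^{-1}JE=\diag(-a,A_c)$ at $\rho_h$, and let $\theta=\arctan(\omega/a)$. Taking $q=-1$ in~\eqref{eq:gain}, \eqref{eq:qeta} and~\eqref{eq:beta} gives $K=EGE^{-1}$, with
\begin{equation}\label{eq:G}
G=\frac1{2\tau}\begin{pmatrix}
2k\tau&2\cos\theta-6&-2\sin\theta\\
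2k\tau&\cos\theta-7&-\sin\theta\\
0&-\sin\theta&-1-\cos\theta
\end{pmatrix}.
\end{equation}
For all large $k$, this gain stabilizes the branch whenever the bifurcation is subcritical, as it is for $\sigma=10$ and $\alpha=8/3$~\cite{PS07}. No normal form coefficient enters~\eqref{eq:G}. The same matrix therefore works if the nonlinear terms are replaced by any others that leave the bifurcation subcritical.

Feedback in the $y$ equation alone is also enough. For $b=(0,1,0)^T$ we find $\det(b,Jb,J^2b)=-\alpha\sigma(2\sigma-\alpha)\ne0$, so Theorem~\ref{th:single} applies. Theorem~\ref{th:eq} shows that the same input stabilizes the equilibrium for every $\rho>1$ and every $\tau$ with $\tau\nu_0\notin2\pi\Z$, where $\nu_0^2=2\alpha\sigma(\rho-1)/a$.

\section{Cases in which the feedback fails}
\label{sec:fail}

If $\det(-A)<0$, then $\Delta(0)<0$ and $\Delta$ has a positive real zero for every $K$. This is the known odd-number limitation for equilibria. We now give two further obstructions.

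\subsection{Positive trace}

\begin{theorem}\label{th:trace}
For each $n$ there is a constant $C_n$ with the following property. If, for some $K$, the function $\Delta$ has no zero with positive real part, then $\tau\tr A\le C_n$.
\end{theorem}

The proof replaces $\e^{-s\tau}$ by a rational function of bounded degree that tends to $1$ at infinity. The trace can then be read off from a polynomial. All constants in the proof depend only on $n$, and in particular not on $K$.

\begin{proof}
Scale time so that $\tau=1$. Put $A_1=A-K$ and
\[
P(s,z)=\det(sI-A_1-zK)=\sum_{j=0}^nP_j(s)z^j=P_0(s)\det(I-zS(s)),
\]
where $S(s)=(sI-A_1)^{-1}K$. Then $\Delta(s)=P(s,\e^{-s})$. Replacing $(A_1,K)$ by $(A_1-\delta I,\e^{-\delta}K)$ turns $\Delta(s)$ into $\Delta(s+\delta)$, and changes $\tr A$ by an amount that vanishes with $\delta$. We may therefore assume that $\Delta$ has no zero in $\HH$ and that $P_0$ has none on the imaginary axis. Let $r(s)$ be the spectral radius of $S(s)$, and let $U=\{\nu\in\R:r(i\nu)>1\}$.

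\emph{Step 1: $U$ lies in boundedly many intervals of bounded length.}
The eigenvalues $\xi_1,\dots,\xi_n$ of $S(i\nu)$, ordered lexicographically, are semialgebraic functions of $(\nu,A_1,K)$. By cell decomposition~\cite{BCR98}, there is $N=N(n)$ such that the $\nu$-axis splits into at most $N$ intervals on which each $\xi_j$ is continuous, and $|\xi_j|-1$ and $\im\xi_j$ have constant sign (positive, negative or zero).

Consider the change in $\arg(1-\e^{-i\nu}\xi_j)$ across one such interval $I$. If $|\xi_j|\le1$, it is at most $\pi$. If $|\xi_j|>1$, the identity
\[
1-\e^{-i\nu}\xi_j=-\e^{-i\nu}\,\xi_j\,(1-\e^{i\nu}/\xi_j)
\]
shows that it is at most $2\pi-|I|$.

The function $\det(I-\e^{-s}S)=\Delta/P_0$ has no zero in $\HH$ and tends to $1$ at infinity there. By the argument principle, the total change in its argument as $\nu$ increases is $2\pi$ times its number of poles in $\HH$, and so is nonnegative. Hence $U$ is covered by at most $N$ closed intervals of total length at most $\ell_0=2\pi nN$.

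\emph{Step 2: the zeros $s_1,\dots,s_n$ of $P_0$ satisfy $\re s_j\le C$, and $\int\log^+r(i\nu)\,d\nu\le C$.}
For $\nu\notin U$ we have $|P_j(i\nu)|\le2^n|P_0(i\nu)|$, because $\pm P_j/P_0$ is an elementary symmetric function of the $\xi_i$. Let $s=x+iy$ with $x\ge0$. By Step 1, we can choose $n+1$ points outside $U$ that lie within a bounded distance of $y$ and are at least $1$ apart. Lagrange interpolation at these points gives
\begin{equation}\label{eq:W}
|P_j(s)|\le C(1+x)^{2n}W(s),\qquad W(s)=\prod_{i=1}^n(1+|s-s_i|).
\end{equation}

Around any zero $s_i$ there is a circle of radius at most $1$ that keeps a distance $1/(2n+2)$ from all zeros of $P_0$. On it $|P_0|\ge W/C$. If $\re s_i\ge1$, then $|\Delta-P_0|\le C(1+x)^{2n}\e^{-x}W$ on the circle, by~\eqref{eq:W}. Were $\re s_i$ large, Rouch\'e's theorem would give a zero of $\Delta$ in $\HH$. This proves the first claim.

Cauchy's bound for the roots of a polynomial, together with~\eqref{eq:W}, gives
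\[
r(i\nu)\le1+\max_j|P_j/P_0|\le C\prod_{i=1}^n\big(1+|\nu-\im s_i|^{-1}\big).
\]
The logarithm of the right side has a bounded integral over any set of measure at most $\ell_0$. This proves the second claim. Call the resulting bound $M$.

\emph{Step 3: replacing the delay.}
Let $B_0(s)=\prod_{\re s_j>0}(s-s_j)/(s+\bar s_j)$. The matrix $B_0S$ is holomorphic on $\HH$ and tends to zero at infinity. The logarithm of the spectral radius of a holomorphic matrix function is subharmonic~\cite{Ves68}. Therefore $\log^+(|B_0|r)$ is at most the Poisson integral of $\log^+r(i\nu)$.

Choose $y_1,\dots,y_N$ so that each interval covering $U$ contains one of them. Fix a constant $R\ge\ell_0$ larger than the bound on $\re s_j$. For $x=\re s\ge R$ we obtain
\[
\log\big(|B_0(s)|\,r(s)\big)\le\frac{4M}\pi\sum_{j=1}^N\frac{x}{|s-iy_j|^2},\qquad
\log\left|\frac{s-iy_j-1}{s-iy_j+1}\right|\le-\frac{x}{2|s-iy_j|^2}.
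\]
Take an integer $N_1>8M/\pi$ and set
\[
B(s)=B_0(s)\prod_{j=1}^N\Big(\frac{s-iy_j-1}{s-iy_j+1}\Big)^{N_1}.
\]
Then $|B|\,r<1$, and so $P(s,B(s))\ne0$, whenever $\re s\ge R$.

Let $\Gamma$ be the monic denominator of $B$. Its degree is at most $n+NN_1$, its zeros lie outside $\HH$, and their sum has real part at least $-(nR+NN_1)$. Since $B=1+O(1/s)$, we have
\[
P(s,B(s))=s^n-(\tr A)s^{n-1}+O(s^{n-2}).
\]
Thus $\Gamma^nP(s,B)$ is a monic polynomial of degree $n(\deg\Gamma+1)$. Its zeros sum to $\tr A$ plus $n$ times the sum of the zeros of $\Gamma$. They all have real part less than $R$, so
\[
\tr A\le n(n+NN_1+1)R+n(nR+NN_1).\qedhere
\]
\end{proof}

Combining this with Lemma~\ref{lem:floq}(i) and Theorems~\ref{th:eq} and~\ref{th:single} gives a classification.

\begin{corollary}
Let $A$ be cyclic, with $\tr A\ne0$ and $\det A\neq0$.
\begin{enumerate}
\item[(i)] The equilibrium can be made exponentially stable for an unbounded set of delays if and only if $\tr A<0$ and $\det(-A)>0$. It can then be stabilized for all delays outside a discrete set.
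\item[(ii)] Suppose that there is a Hopf bifurcation with $c\ne0$, and that $h^\flat$ vanishes at no nonzero rational multiple of $i\omega$. The branch can be stabilized for infinitely many $m$ if and only if $\tr A<0$ and $\det(-A)>0$. It can then be stabilized for every $m\ge1$.
\end{enumerate}
\end{corollary}

\subsection{Two dimensions}

Theorem~\ref{th:hopf} uses a third dimension. We now show that this cannot be avoided, even if all four entries of the gain are free.

\begin{theorem}\label{th:plane}
Consider $\dot\zeta=(\lambda+i)\zeta+(1+i\gamma)|\zeta|^2\zeta$ with $m=1$. For every real $2\times2$ matrix $K$ there is a $\gamma\in\R$ for which $K$ does not stabilize the branch.
\end{theorem}

\begin{proof}
If $q\notin(-\infty,0]$, choose $\gamma$ with $\re((1+i\gamma)/q)>0$ and use Lemma~\ref{lem:floq}(ii).

If $q=0$, take $\gamma=0$. In the rotating frame the uncontrolled linearization is $\diag(2\epsilon^2,0)$. Differentiating $D_\epsilon$ gives $D_\epsilon'(1)=(\e^{4\pi\epsilon^2}-1)(1+\pi\tr K)$, and $1+\pi\tr K=\re q=0$. So the multiplier $1$ is not simple.

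Now let $q<0$. In general $\Delta=s^2+1+(k_1s+k_2)w+k_3w^2$ with real $k_j$, and $q=1+\pi(k_1-ik_2)$. Hence $k_2=0$ and $k_1=-\kappa$, with $\pi\kappa>1$. By Lemma~\ref{lem:floq}(i), it suffices to find a zero of $\Delta$ with positive real part. Suppose there is none.

The function $F(s)=\e^{2\pi s}\Delta(s)/(s^2+1)$ is entire. The quotient $F(-s)/F(s)$ is holomorphic and bounded on $\HH$, has modulus one on the imaginary axis, and tends to zero along the real axis. So its modulus is less than one for $\re s>0$. Let $F_e$ and $F_o$ be the even and odd parts of $F$. It follows that $F_o$ has only imaginary zeros, and that $\re(F_e/F_o)>0$ for $\re s>0$. Writing $(F_e/F_o)(i\nu)=iX(\nu)$, we conclude that the real poles of $X$ are simple and have negative residues.

Direct calculation gives
\[
F_o=2\sinh^2(\pi s)\Big(\coth\pi s-\frac{\kappa s}{s^2+1}\Big),\qquad
X=-\cot\pi\nu+\frac{1+4k_3Y}{2\psi\sin^2\pi\nu},
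\]
where
\[
\psi(\nu)=\cot\pi\nu+\frac{\kappa\nu}{1-\nu^2},\qquad Y(\nu)=\frac{\sin^2\pi\nu}{1-\nu^2}.
\]
At $\nu=1$, $X$ has a multiple pole if $\pi\kappa=2$, and otherwise has residue $(\pi\kappa-1)/(\pi(2-\pi\kappa))$. Therefore $\pi\kappa>2$.

We next count the zeros of $\psi$. Compare the last factor of $F_o$ with $\coth\pi s$ on the boundary of the square $|\re s|,|\im s|\le N+1/4$, for a large integer $N$. The two functions have the same poles, so by Rouch\'e's theorem each has $2N$ zeros inside. These zeros are imaginary, and hence $\psi$ has $N$ zeros in $(0,N)$. At a zero with $\nu>1$,
\[
\psi'=-\pi+\kappa\,\frac{1+\nu^2-\pi\kappa\nu^2}{(1-\nu^2)^2}<0 .
\]
So there is exactly one zero in each interval $(j,j+1)$ with $j\ge2$. There is none in $(1,2)$, where $\psi\to-\infty$ at both ends. This leaves two zeros $\nu_1\le\nu_2$ in $(0,1)$, where $\psi\to+\infty$ at both ends.

On $[\nu_1,\nu_2]$ we have $\psi\le0$ and $Y>0$, so
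\[
\frac{Y'}{2Y}=\pi\psi-\frac{(\pi\kappa-1)\nu}{1-\nu^2}<0 .
\]
If $\nu_1<\nu_2$, the signs of the residues require $1+4k_3Y(\nu_1)\ge0\ge1+4k_3Y(\nu_2)$. The second inequality forces $k_3<0$. But then $1+4k_3Y$ is strictly increasing on $[\nu_1,\nu_2]$, which is a contradiction. If $\nu_1=\nu_2$, the absence of a double pole requires $1+4k_3Y(\nu_1)=0$, so again $k_3<0$. The residue $4k_3Y'/(\psi''\sin^2\pi\nu_1)$ is then positive, which is also a contradiction.
\end{proof}

\section{Discussion}
\label{sec:disc}

The strategy of~\cite{PS07,BPS11} leaves the directions transverse to the center eigenspace alone, and so inherits the limitations of the planar problem. We have shown that these directions are useful. A large gain acting through them suppresses the instabilities that the delay would otherwise create, except near the frequencies at which the feedback vanishes. At those frequencies only a phase condition remains, and for a generic Jacobian it can be met when the trace is negative and the odd-number condition holds. This gives a gain that needs no information about the shear. It also gives control of orbits and equilibria with arbitrarily strong instabilities.

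Our statements about periodic orbits are local. They hold near the bifurcation, and we have no estimate of how far along the branch they persist. In particular, we do not prove the wide range of $\rho$ found numerically in~\cite{PS07}. The construction uses a large gain and, when $A$ has unstable eigenvalues, lightly damped zeros of $d$. Convergence may therefore be slow and the basin of attraction small.

Several cases remain open. The classification leaves out zero trace, non-cyclic Jacobians and the resonant delays. It does not decide the case $0<\tau\tr A\le C_n$, and our proof gives no useful numerical value for $C_n$. Finding the best constant would be of interest, as would deciding whether a gain that grows without bound as $\epsilon\to0$ can stabilize Hopf orbits when $\det(-A)<0$.

\end{document}
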